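\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hlst}{\mathrm{HL}^{\ast}}
\newcommand{\hlts}{\mathrm{HL}^{\mathrm{ts}}}
\newcommand{\hl}{\mathrm{HL}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of the Dichotomy for Steiner Hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang recently determined how much a two-hop distance labeling can gain from hubs outside
the space, on $\ell_1$ products of $q$-point metrics in which no point lies between two
others. For $q\le3$ the exponential rate of the optimal size does not change. For $q\ge4$
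it can drop, and among powers of one metric it drops furthest exactly on the weighted
stars. We give a short elementary proof of the whole theorem. All the lower bounds come from
exchanging the ends of two tight pairs and applying the inequality of arithmetic and
geometric means. All the upper bounds come from giving each candidate hub one random
threshold and applying the binomial theorem. The proof uses no matrix norms, linear programs
or entropy estimates. It also lowers the polynomial factor in the upper bound and gives an
explicit gap between the stars and the other bases.
\end{abstract}

\section{Introduction}\label{sec:intro}

Extra points make some representations of a metric much cheaper and others hardly cheaper at
all. They can be removed from a tree metric at constant distortion~\cite{Gup01}, yet they
make Euclidean spanners substantially sparser~\cite{LS19}. This paper concerns the same
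comparison for two-hop distance labelings.

In such a labeling every point keeps a list of hubs, with a real number for each. The
distance between two points must equal the least sum of these numbers over the hubs on both
lists. Cohen, Halperin, Kaplan, and Zwick~\cite{CHKZ02} defined one version in which hubs
are points of the space and a Steiner version in which they are unrestricted. Goldberg,
Razenshteyn, and Savchenko~\cite{GRS13} showed that the first version has optimal size
$(5/2+o(1))^d$ on the $d$-dimensional cube. Wang~\cite{Wan26} proved that the Steiner
version does no better there. That result is part of a dichotomy for products over $q$
letters, in which Steiner hubs begin to help at $q=4$.

Wang's proof has two substantial halves. The Steiner lower bound rests on a tensorization
theorem for spectral norms restricted to cyclically monotone sets. The upper bounds, and the
lower bound for hubs at points, come from a symmetrized covering program. Solving it takes a
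densest-subgraph computation at each distance, a max--min problem for an entropy function,
and a rounding argument.

\emph{Can the dichotomy be proved directly from the definitions?} We show that it can, with
one short argument in each direction.

\subsection{Our Results}\label{sec:results}

Let $\hlst$, $\hlts$ and $\hl$ be the least sizes of a labeling with arbitrary hubs, with
tight-span hubs, and with proper hubs, which are points of the space.
Section~\ref{sec:prelim} has the definitions. For a sequence of products with $d$ factors,
the \emph{rate} of a quantity is the limit of its $d$-th root. Rates are bounded above
through the upper limit and below through the lower limit. The constants of the theorem are
\[
  (L_2,R_2)=\Bigl(\frac52,\frac32\Bigr),\qquad
  (L_q,R_q)=\Bigl(\frac{q(2q-3)}{q-1},\frac{q(q-2)}{q-1}\Bigr)\quad(q\ge3),
\]
together with $\mu_q=q(q+3)/4$ for $q\le5$ and $\mu_q=q\sqrt{q-1}$ for $q\ge5$.

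\begin{theorem}[the dichotomy; Wang {\cite[Thm.~1.2]{Wan26}}]\label{thm:main}
Let $q\ge2$ be fixed, and let $D$ be an $\ell_1$ product of $d$ betweenness-free metrics,
each on $q$ points.
\begin{enumerate}
\item We have $\hlst(D)\ge2(L_q^{\,d}-R_q^{\,d})$. Proper hubs pose the same covering
problem on $D$ as on the Hamming graph $H(d,q)$.
\item If $q\le3$, then $\hlst(D)$, $\hlts(D)$ and $\hl(D)$ all have rate $L_q=\mu_q$.
\item If $q\ge4$, then $\mu_q/L_q>1$, the rate of $\hl(D)/\hlts(D)$ is at most $\mu_q/L_q$,
and products of positively weighted stars attain this value. For a betweenness-free base
$X$ on $q$ points, $\hlst(X^{\oplus d})$ has rate $L_q$ if and only if $X$ is such a star.
\end{enumerate}
\end{theorem}

The case $q=2$ contains the theorem on the cube, \cite[Thm.~1.1]{Wan26}. Our proof, in
Sections~\ref{sec:prelim}--\ref{sec:products}, quotes no result from \cite{Wan26} or
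\cite{GRS13}. It gives the following estimates along the way.

\begin{theorem}[finite bounds; Theorems~\ref{thm:lower} and~\ref{thm:upper}]\label{thm:finite}
For $D$ as above, $\hl(D)\le9d^2q\ln q\cdot\mu_q^{\,d}$, and $\hl(D)\ge2\mu_q^{\,d}$ when
$q\ge5$. If all factors are stars, then $\hlts(D)\le9d^2q\ln q\cdot L_q^{\,d}$. If $q\ge4$
and no factor is a star, then the rate of $\hlst(D)$ is at least
\[
  M_q\ =\ q\Bigl(1+\frac{q-1}{\sqrt{q(q-2)}}-\frac{q-1}{q(q-2)}\Bigr)\ >\ L_q .
\]
\end{theorem}

For comparison, the factor in front of $L_q^{\,d}$ in \cite[Thm.~4.8]{Wan26} is
$O(d^5q^2)$. At four letters the three rates are $L_4=20/3$, $M_4=5/2+3\sqrt2\approx6.74$
and $\mu_4=7$.

\subsection{Overview}\label{sec:overview}

Consider a hub that is tight on two pairs $(x,y)$ and $(x',y')$. Exchanging $y$ with $y'$
cannot increase the sum of the two distances. Suppose that $y$ and $y'$ agree before
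coordinate $i$, and that $x$ and $x'$ agree after it. Then the exchange affects the sum only
in coordinate $i$, so the same inequality holds in the $i$-th factor. We call the set of
letter pairs seen in coordinate $i$, under such a conditioning, a \emph{slice}.

On the cube, the inequality forbids a slice to contain both $(0,0)$ and $(1,1)$. So each
slice has a letter $z$ that occurs in all of its pairs. Given $x$, generate $y$ from left to
right: if $x_i\ne z$, set $y_i=z$, and if $x_i=z$, keep it with probability $3/4$. Given
$y$, generate $x$ from right to left by the same rule. Each process knows the slice when it
needs it. For a tight pair at distance $k$, the geometric mean of the two probabilities is
$(3/4)^{d-k}(1/2)^k$. Under these weights a hub covers at most half its size, while the
pairs to be covered weigh $(5/2)^d-(3/2)^d$. This is the lower bound.

For the upper bound, let $x$ store the vertex $h$ when a random threshold attached to $h$
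falls below $C\cdot4^{-\delta(x,h)}$. A list has expected length at most $C(5/4)^d$. Two
vertices at distance $k$ have about $2^k$ midpoints, and each midpoint is on both lists
with probability about $C2^{-k}$. So a polynomial $C$ suffices. For larger alphabets only
the weights change, and Table~\ref{tab:cases} lists the cases.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{@{}lllll@{}}
\toprule
hubs & factors & shape of a slice & lower bound & attained \\
\midrule
arbitrary & any & in a cross, or diagonal-free & $L_q$ & on stars \\
arbitrary & non-stars, $q\ge4$ & in a cross, or diagonal-free with two short rows & $M_q$ &
  not claimed \\
proper & any & in a cross & $\mu_q$ & always \\
\bottomrule
\end{tabular}
\caption{The three lower bounds on the rate for betweenness-free factors. Each is
Lemma~\ref{lem:packing} applied to one kernel $K_u$.}
\label{tab:cases}
\end{table}

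Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:letter} reduces lower bounds to
one letter, and Section~\ref{sec:products} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:invariant}, on which nothing else depends, recovers Wang's companion
theorem on the invariant $\Lambda$.

\subsection{Related Work}\label{sec:related}

The closest work is~\cite{Wan26}, which contains the only earlier proof we know, and we keep
several of its ideas. These are the kernels with positive diagonal, the removal of the
diagonal after taking the product, the collapse onto a cross, the four-point test for stars,
and the use of star centers as hubs. Conditioning on some coordinates of $x$ and other
coordinates of $y$ is also Wang's idea: in \cite[Thm.~3.4]{Wan26} it is used to construct
hubs of the factors and then to factor a matrix. What is new in our lower bound is that the
two-pair inequality passes to slices by cancellation, and that this inequality alone
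suffices, with explicit weights. The same argument gives the lower bound for proper hubs.
Krauthgamer and Petruschka~\cite{KP26} had earlier proved a bound of the form
$(2^d)^{1+\Omega(1)}$ on the cube, for two-hop Steiner spanners of constant stretch.

The two-pair inequality is the shortest case of Rockafellar's cyclic
monotonicity~\cite{Roc66}. Writing a matrix as the geometric mean of one with small row sums
and one with small column sums is a form of the Schur test. See Mathias~\cite{Mat90}, and
\v{S}palek and Szegedy~\cite{SS06} for its use in quantum adversary bounds.

Our upper bound replaces the orbit computations of \cite{GRS13,Wan26} by one fractional
labeling in product form. The constraint it satisfies, Lemma~\ref{lem:mass}, is up to
scaling that of the relaxation used by Angelidakis, Makarychev, and Oparin~\cite{AMO17}.
Rounding with one threshold per middle vertex follows Dinitz and Krauthgamer~\cite{DK11}.
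Our contribution there is the choice of weights, which handles all distances at once.
Balancing the two sides of a covering of a Kronecker power is studied in general in
\cite{AL25,Ye26}.

\section{Preliminaries}\label{sec:prelim}

This section states the definitions, which agree with those of \cite{Wan26}, and the one
property of hubs that the Steiner lower bounds use.

\paragraph{Notation.}
Let $[q]=\{1,\dots,q\}$. The $q\times q$ identity and all-ones matrices are $I$ and $J$, and
$\langle J,K\rangle$ is the sum of the entries of $K$. Elements of $[q]^2$ are \emph{cells}.
The \emph{cross at $z$} is the set of cells $(a,b)$ with $z\in\{a,b\}$. For a word $x$ we
write $x_{<i}$ and $x_{>i}$ for its parts before and after position $i$.

\subsection{The Model}

\begin{definition}\label{def:model}
A \emph{hub} of a finite metric space $(V,\delta)$ consists of sets $A,B\subseteq V$ and
functions $\alpha\colon A\to\R$ and $\beta\colon B\to\R$ with
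$\alpha(x)+\beta(y)\ge\delta(x,y)$ on $A\times B$. The pairs where equality holds form its
\emph{tight set}, and its \emph{size} is $|A|+|B|$. It is a \emph{tight-span hub} if
$\alpha$ and $\beta$ are restrictions of one function $f$ with
\begin{equation}\label{eq:span}
  f(x)+f(y)\ \ge\ \delta(x,y)\qquad(x,y\in V),
\end{equation}
and it is a \emph{proper hub at $p\in V$} if $f=\delta(\cdot,p)$. A \emph{labeling} is a
finite family of hubs such that every ordered pair $(x,y)$ with $x\ne y$ is in some tight
set. Its size is the sum of the sizes of its hubs.
\end{definition}

Minimizing the size over labelings by arbitrary, tight-span and proper hubs gives
\begin{equation}\label{eq:chain}
  \hlst\ \le\ \hlts\ \le\ \hl .
\end{equation}

\subsection{Products, Stars, and Constants}

Throughout, $D=X_1\oplus\cdots\oplus X_d$ is the $\ell_1$ product of metrics
$X_i=([q],\delta_i)$. It has $n=q^d$ points, and $\delta(x,y)=\sum_i\delta_i(x_i,y_i)$. We
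write $X^{\oplus d}$ when all factors equal $X$, and $H(d,q)$ when all are uniform. A metric
is \emph{betweenness-free} if the triangle inequality is strict for any three distinct
points. It is a \emph{star} if there are weights $\ell_a>0$ with $\delta(a,b)=\ell_a+\ell_b$
for all $a\ne b$. Stars are betweenness-free.

For $0\le u\le(q-1)^{-1/2}$ define the nonnegative matrix
\[
  K_u\ =\ u\,(J-I)+\bigl(1-(q-1)u^2\bigr)I .
\]
The sum of its entries and its trace are
\[
  F(u)=q\bigl(1+(q-1)u(1-u)\bigr),\qquad G(u)=q\bigl(1-(q-1)u^2\bigr),
\]
so $G(u)<F(u)$ for $u>0$. We need three values of $u$, the last only for $q\ge4$:
\[
  u_L=\min\Bigl\{\frac12,\frac1{q-1}\Bigr\},\qquad
  u_\mu=\min\Bigl\{\frac12,\frac1{\sqrt{q-1}}\Bigr\},\qquad
  u_M=\frac1{\sqrt{q(q-2)}} .
\]
Substitution gives $F(u_L)=L_q$, $G(u_L)=R_q$, $F(u_\mu)=\mu_q$ and $F(u_M)=M_q$. For
$q\le3$ we have $u_L=u_\mu$, and for $q\ge4$ we have $u_L<u_M<u_\mu\le\frac12$. Since $F$ is
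strictly increasing up to $\frac12$,
\begin{equation}\label{eq:order}
  L_q=\mu_q\quad(q\le3),\qquad L_q<M_q<\mu_q\quad(q\ge4).
\end{equation}

\subsection{Monotone Sets}

A set $P$ of ordered pairs in a metric space is \emph{monotone} if
\begin{equation}\label{eq:monotone}
  \delta(x,y)+\delta(x',y')\ \ge\ \delta(x,y')+\delta(x',y)
  \qquad\text{for all }(x,y),(x',y')\in P .
\end{equation}
Every tight set is monotone. Indeed, the left side equals
$\alpha(x)+\beta(y)+\alpha(x')+\beta(y')$, and by the definition of a hub this is at least
the right side.

\section{Reduction to a Single Letter}\label{sec:letter}

We cut a tight set of the product into subsets of $[q]^2$. These inherit monotonicity, and a
condition on them bounds the size of the labeling.

\subsection{Slices}

For a set $T$ of ordered pairs of points of $D$, and for any $x,y\in[q]^d$, the
\emph{slice} in coordinate $i$ is
\[
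  T_i(x,y)\ =\ \bigl\{(x'_i,y'_i)\ :\ (x',y')\in T,\ \ y'_{<i}=y_{<i},\ \
  x'_{>i}=x_{>i}\bigr\}.
\]
It depends on $(x,y)$ only through $y_{<i}$ and $x_{>i}$, and it contains $(x_i,y_i)$
whenever $(x,y)\in T$.

\begin{lemma}\label{lem:slice}
If $T$ is monotone in $D$, then each slice $T_i(x,y)$ is monotone in $X_i$.
\end{lemma}

\begin{proof}
Take two cells of the slice, arising from $(x',y'),(x'',y'')\in T$. Expand
\[
  \delta(x',y')+\delta(x'',y'')\ \ge\ \delta(x',y'')+\delta(x'',y')
\]
over the coordinates. The terms with $j<i$ cancel because $y'_j=y''_j$, and those with $j>i$
cancel because $x'_j=x''_j$. What remains is \eqref{eq:monotone} for the two cells.
\end{proof}

\subsection{Splittings and the Packing Bound}

\begin{definition}\label{def:split}
A nonnegative $q\times q$ matrix $K$ \emph{splits} on $P\subseteq[q]^2$ if there are
nonnegative $q\times q$ matrices $r$ and $c$, with all row sums of $r$ and all column sums
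of $c$ at most $1$, such that $K(a,b)^2\le r(a,b)\,c(a,b)$ for every $(a,b)\in P$.
\end{definition}

\begin{lemma}\label{lem:packing}
Suppose that $K$ splits on every slice of every tight set in a labeling of $D$. Then the
labeling has size at least $2\bigl(\langle J,K\rangle^d-(\tr K)^d\bigr)$.
\end{lemma}

\begin{proof}
Fix a hub of the labeling, with sets $A,B$ and tight set $T$. For each set $P$ that occurs
as a slice, choose matrices $r_P,c_P$ as in Definition~\ref{def:split}. For $x,y\in[q]^d$
put
\[
  \hat K(x,y)=\prod_iK(x_i,y_i),\qquad
  \hat r(x,y)=\prod_ir_{T_i(x,y)}(x_i,y_i),\qquad
  \hat c(x,y)=\prod_ic_{T_i(x,y)}(x_i,y_i).
\]
For fixed $x$, the $i$-th factor of $\hat r$ involves only $y_1,\dots,y_i$. Its sum over
$y_i$ is at most $1$, because the slice does not depend on $y_i$. Summing over
$y_d,y_{d-1},\dots,y_1$ in this order gives $\sum_y\hat r(x,y)\le1$. For fixed $y$, the
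$i$-th factor of $\hat c$ involves only $x_i,\dots,x_d$, and summing over $x_1,\dots,x_d$ in
this order gives $\sum_x\hat c(x,y)\le1$.

On $T$ we have $\hat K^2\le\hat r\hat c$, hence $2\hat K\le\hat r+\hat c$. Since
$T\subseteq A\times B$,
\[
  2\sum_{(x,y)\in T}\hat K(x,y)\ \le\
  \sum_{x\in A}\sum_y\hat r(x,y)+\sum_{y\in B}\sum_x\hat c(x,y)\ \le\ |A|+|B| .
\]
Now add over the hubs. Their tight sets cover all pairs $x\ne y$, and
$\sum_{x\ne y}\hat K(x,y)=\langle J,K\rangle^d-(\tr K)^d$.
\end{proof}

\section{Betweenness-Free Products}\label{sec:products}

We first find the possible slices and split $K_u$ on each of them. We then construct
labelings that match the resulting bounds.

\subsection{The Lower Bounds}

Call row $a$ of a set $P\subseteq[q]^2$ \emph{short} if $(a,b)\notin P$ for some $b\ne a$.

\begin{lemma}\label{lem:shape}
Let $P$ be a monotone set in a betweenness-free metric $X=([q],\delta)$.
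\begin{enumerate}
\item[(a)] If $(z,z)\in P$, then $P$ is contained in the cross at $z$.
\item[(b)] If $q\ge4$ and $X$ is not a star, then $P$ has at least two short rows.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $(a,b)\in P$, inequality \eqref{eq:monotone} with $(z,z)$ reads
$\delta(a,b)\ge\delta(a,z)+\delta(z,b)$. In a betweenness-free metric this forces
$z\in\{a,b\}$, also when $a=b$.

(b) We claim that some distinct $a,b,a',b'$ satisfy
\begin{equation}\label{eq:four}
  \delta(a,b)+\delta(a',b')\ <\ \delta(a,b')+\delta(a',b).
\end{equation}
If not, then exchanging $b$ and $b'$ shows that the two sides are always equal. For distinct
$a,a',b$ consider $\frac12\bigl(\delta(a,a')+\delta(a,b)-\delta(a',b)\bigr)$. This number is
positive, it is symmetric in $a'$ and $b$, and by the equality it is unchanged when $b$ is
replaced by a fourth point. So it depends only on $a$; call it $\ell_a$. Computing $\ell_a$
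and $\ell_b$ in a common triangle gives $\ell_a+\ell_b=\delta(a,b)$. Thus $X$ is a star, a
contradiction.

By \eqref{eq:four}, $P$ omits one of $(a,b)$ and $(a',b')$. As $\delta$ is symmetric, it
also omits one of $(b,a)$ and $(b',a')$. So one of the rows $a,a'$ is short, and so is one
of the rows $b,b'$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $0<u\le(q-1)^{-1/2}$. Then $K_u$ splits on $P$ in each of the following cases:
\begin{enumerate}
\item[(a)] $P$ is contained in a cross;
\item[(b)] $P$ has no diagonal cell, and $u^2(q-1)^2\le1$;
\item[(c)] $P$ has no diagonal cell, has two short rows, and $u^2q(q-2)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the cross at $z$, set $r(z,z)=1-(q-1)u^2$, and set $r(z,b)=u^2$ and $r(b,z)=1$ for
$b\ne z$. Let the other entries be zero, and let $c=r^{\top}$. Each row of $r$ sums to $1$,
and $r(a,b)c(a,b)=K_u(a,b)^2$ on the cross.

In the other two cases, let $\nu_a\le q-1$ be the number of cells of $P$ in row $a$. Put
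$r(a,b)=1/\nu_a$ and $c(a,b)=u^2\nu_a$ on $P$, and zero elsewhere. The rows of $r$ sum to at
most $1$, and column $b$ of $c$ sums to at most $u^2\sum_{a\ne b}\nu_a$. The last sum is at
most $(q-1)^2$. If two rows are short, then one of them is not row $b$, and the sum is at
most $(q-1)^2-1=q(q-2)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let all factors of $D$ be betweenness-free.
\begin{enumerate}
\item $\hlst(D)\ge2\bigl(L_q^{\,d}-R_q^{\,d}\bigr)$.
\item If $q\ge4$ and no factor is a star, then
$\hlst(D)\ge2\bigl(M_q^{\,d}-G(u_M)^d\bigr)$.
\item The proper hub at $p$ is tight on $(x,y)\in A\times B$ if and only if
$p_i\in\{x_i,y_i\}$ for all $i$. Moreover,
$\hl(D)\ge2\bigl(\mu_q^{\,d}-G(u_\mu)^d\bigr)$, where $G(u_\mu)=0$ for $q\ge5$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:slice} and~\ref{lem:shape}(a), a slice of a tight set lies in a cross or
has no diagonal cell. So $K_{u_L}$ splits on it by Lemma~\ref{lem:split}(a,b). Under the
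hypothesis of (2) the slice also has two short rows, by Lemma~\ref{lem:shape}(b), so
$K_{u_M}$ splits on it by Lemma~\ref{lem:split}(a,c). Lemma~\ref{lem:packing} now gives (1)
and (2).

For (3), the difference $\delta(x,p)+\delta(p,y)-\delta(x,y)$ is a sum of nonnegative terms,
one per coordinate, and the $i$-th vanishes exactly when $p_i\in\{x_i,y_i\}$. Hence every
slice in coordinate $i$ lies in the cross at $p_i$. Apply Lemmas~\ref{lem:split}(a)
and~\ref{lem:packing} to $K_{u_\mu}$.
\end{proof}

\subsection{Midpoints and Random Thresholds}

One construction gives both upper bounds. Its candidate hubs are the words $h\in\Sigma^d$,
and it has two settings:
\[
\begin{array}{lllll}
  \text{arbitrary factors:} & \Sigma=[q], & u=u_\mu, & t=1/(2u), & \gamma=0;\\[3pt]
  \text{star factors:} & \Sigma=[q]\cup\{\ast\}, & u=u_L, & t=1, & \gamma=1-2u.
\end{array}
\]
In both, $1/q\le u\le1/2$, $t\ge1$, $\gamma\ge0$, and $2tu+\gamma=1$.

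The symbol $\ast$ is the center of a star: we let $\delta_i(a,\ast)$ be the weight of $a$ in
the star $X_i$. Put $f_h(x)=\sum_i\delta_i(x_i,h_i)$. Say that $h$ \emph{serves} $(x,y)$ if
in every coordinate either $h_i\in\{x_i,y_i\}$, or $h_i=\ast$ and $x_i\ne y_i$. Coordinate
by coordinate, we see that $f_h$ satisfies \eqref{eq:span}, with equality on the pairs that
$h$ serves. In the first setting $f_h=\delta(\cdot,h)$, so the hubs are proper.

Define the weight $w(x,h)$ as a product over the coordinates. Coordinate $i$ contributes $t$
if $h_i=x_i$, it contributes $\gamma$ if $h_i=\ast$, and it contributes $tu^2$ otherwise.
Then
\begin{equation}\label{eq:total}
  \sum_{x,h}w(x,h)\ =\ W^d,\qquad\text{where }W=q\bigl(t+(q-1)tu^2+\gamma\bigr).
\end{equation}
In the first setting $W$ is $q(1+\frac{q-1}4)$ for $q\le5$ and $q\sqrt{q-1}$ for $q\ge5$, so
$W=\mu_q$. In the second it is $\frac52$ for $q=2$ and $q(2-\frac1{q-1})$ for $q\ge3$, so
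$W=L_q$.

\begin{lemma}\label{lem:mass}
For all $x,y\in[q]^d$,
\[
  \sum_{h\text{ serves }(x,y)}\min\{w(x,h),w(y,h)\}\ \ge\ \frac1{q(d+1)} .
\]
\end{lemma}

\begin{proof}
Let $x$ and $y$ differ in $k$ coordinates, and let $0\le m\le k$. Form $h$ by copying $x$
where $x$ and $y$ agree. Among the other $k$ coordinates, put $\ast$ in $k-m$, copy $x$ in
$\lfloor m/2\rfloor$, and copy $y$ in $\lceil m/2\rceil$. This gives
\[
  \binom km\binom m{\lfloor m/2\rfloor}\ \ge\ \binom km\frac{2^m}{d+1}
\]
words that serve $(x,y)$. For each of them the smaller weight is
\[
  t^{d-k}\,\gamma^{k-m}\,t^m\,u^{2\lceil m/2\rceil}\ \ge\ u\,\gamma^{k-m}(tu)^m .
\]
In the first setting only $m=k$ is available, but there $\gamma=0$ and the other terms
vanish (with $0^0=1$). Summing over $m$ gives at least
$\frac u{d+1}(\gamma+2tu)^k=\frac u{d+1}$, and $u\ge1/q$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every product $D$ of $d$ metrics on $q$ points has $\hl(D)\le9d^2q\ln q\cdot\mu_q^{\,d}$. If
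all its factors are stars, then $\hlts(D)\le9d^2q\ln q\cdot L_q^{\,d}$.
\end{theorem}

\begin{proof}
Let $C=2q(d+1)\ln n$. Give each $h\in\Sigma^d$ an independent exponential random variable
$\theta_h$ of mean $1$, and form the hub with function $f_h$ and sets
\[
  A_h=B_h=\{x:\theta_h<C\,w(x,h)\}.
\]
Since $\Pr[x\in A_h]\le C\,w(x,h)$, these hubs have expected total size at most $2CW^d$ by
\eqref{eq:total}. A word $h$ that serves $(x,y)$ covers this pair unless
$\theta_h\ge C\min\{w(x,h),w(y,h)\}$. By independence and Lemma~\ref{lem:mass}, the pair is
left uncovered with probability at most
\[
  \exp\Bigl(-C\sum_{h\text{ serves }(x,y)}\min\{w(x,h),w(y,h)\}\Bigr)\ \le\ n^{-2}.
\]
For each uncovered pair $(x,y)$, add the proper hub at $x$ with $A=\{x\}$ and $B=\{y\}$. The
result is always a labeling, and its expected size is at most
\[
  2CW^d+2\ =\ 4d(d+1)\,q\ln q\cdot W^d+2\ \le\ 9d^2q\ln q\cdot W^d .
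\]
Some outcome is no larger than this, and the two settings give the two bounds.
\end{proof}

\subsection{The Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality in (1) is Theorem~\ref{thm:lower}(1). The tightness criterion in
Theorem~\ref{thm:lower}(3) does not involve the distances, so proper hubs have the same
tight sets on $D$ as on $H(d,q)$. This proves (1).

Recall that $G(u)<F(u)$ for $u>0$, so the subtracted terms in Theorem~\ref{thm:lower} do not
affect rates. By Theorems~\ref{thm:lower} and~\ref{thm:upper} and by \eqref{eq:chain}, the
size $\hl(D)$ always has rate $\mu_q$. The sizes $\hlst(D)$ and $\hlts(D)$ always have rate
at least $L_q$, and exactly $L_q$ on products of stars.

For $q\le3$ we have $L_q=\mu_q$ by \eqref{eq:order}, and \eqref{eq:chain} gives (2). For
$q\ge4$ we have $L_q<\mu_q$, and the statements about $\hl(D)/\hlts(D)$ follow by division.
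Finally, if the base $X$ is not a star, then Theorem~\ref{thm:lower}(2) shows that
$\hlst(X^{\oplus d})$ has rate at least $M_q>L_q$.
\end{proof}

\section{The Invariant}\label{sec:invariant}

The dichotomy is now proved. Wang also introduces an invariant $\Lambda$ of an arbitrary
base and determines its range, and we record how that theorem follows. The bound on the rate
comes from Section~\ref{sec:letter}. The rest follows \cite[Thms.~3.9 and~3.10]{Wan26}, with
shorter arguments for the equality cases.

A set of pairs is a \emph{mask}, or cyclically monotone, if any pairs
$(x^1,y^1),\dots,(x^m,y^m)$ in it satisfy
$\sum_k\delta(x^k,y^k)\ge\sum_k\delta(x^k,y^{k+1})$, with indices modulo $m$. Masks are
monotone. Subsets of tight sets are masks, by the argument after \eqref{eq:monotone}. For a
metric $X$ on $[q]$, let $K|_P$ be $K$ with the entries outside $P$ set to zero. Call a
symmetric nonnegative $K$ \emph{feasible} if $K|_P$ has spectral norm at most $1$ for every
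mask $P$. Single cells are masks, so the entries of a feasible $K$ are at most $1$. Hence
$\langle J,K\rangle$ has a maximum $\Lambda(X)$ over the feasible matrices.

\begin{theorem}[Wang {\cite[Thm.~1.3]{Wan26}}]\label{thm:invariant}
For every metric $X$ on $q\ge2$ points, $\hlst(X^{\oplus d})$ has rate at least
$\Lambda(X)$, and
\[
  q+\frac{q(q-1)}{q+2\sqrt{q-1}}\ \le\ \Lambda(X)\ \le\ \mu_q .
\]
The upper bound is an equality if and only if $q\le3$ and $X$ is betweenness-free.
\end{theorem}

\begin{proof}
We first check that $K$ splits on $P$ if and only if $N=K|_P$ has norm at most $1$. A
splitting gives
$2\xi^{\top}N\eta\le\sum_{a,b}\bigl(r(a,b)\xi_a^2+c(a,b)\eta_b^2\bigr)\le\|\xi\|^2+\|\eta\|^2$,
which bounds the norm. Conversely, apply the Perron--Frobenius theorem to each connected
component of $\bigl(\begin{smallmatrix}0&N\\N^{\top}&0\end{smallmatrix}\bigr)$. It gives
positive vectors with $N\eta\le\xi$ and $N^{\top}\xi\le\eta$, and we take
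$r(a,b)=N(a,b)\eta_b/\xi_a$ and $c(a,b)=N(a,b)\xi_a/\eta_b$.

\emph{The floor.} Let $s=\sqrt{q-1}$. Let $K$ have off-diagonal entries $1/(s^2+s)$ and
diagonal entries $1-s/(s+1)^2$. By \eqref{eq:monotone} a mask has at most one diagonal cell.
Delete all diagonal entries of $K$ except the one at some $z$. The resulting matrix fixes
the positive vector with entry $s+1$ at $z$ and $1$ elsewhere, so it has norm $1$. Thus $K$
is feasible, and $\langle J,K\rangle=q+qs^2/(s+1)^2$ is the stated lower bound.

\emph{The rate.} The cancellation in Lemma~\ref{lem:slice} applies to cycles of any length,
so slices of tight sets are masks. Lemma~\ref{lem:packing} therefore applies to an optimal
$K$, and $\tr K\le q<\Lambda(X)$.

\emph{The ceiling.} Let $K$ be feasible and fix $z$. The cross at $z$ is a mask, since the
proper hub at $z$ is tight on it. Write $\sum_{b\ne z}K(z,b)^2=(q-1)u^2$ with $u\ge0$. Test
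the restriction of $K$ to the cross on the vector with entry $1$ at $z$ and $K(z,b)$ at each
$b\ne z$. This gives $K(z,z)\le1-(q-1)u^2$, and in particular $u\le(q-1)^{-1/2}$. By
Cauchy--Schwarz, row $z$ sums to at most $F(u)/q\le F(u_\mu)/q$. So $\Lambda(X)\le\mu_q$,
with equality exactly when $K_{u_\mu}$ is feasible.

\emph{Equality.} If $q\le3$ and $X$ is betweenness-free, then $K_{u_\mu}=K_{u_L}$ is
feasible by Lemmas~\ref{lem:shape}(a) and~\ref{lem:split}. If $q=3$ and $z$ lies between the
other two points, then the proper hub at $z$ is tight on seven cells. On these cells
$K_{u_\mu}=J/2$ has norm at least $7/6$.

For $q\ge4$, fix $z$. Let $g\ge0$ be the minimum of
$\frac12\bigl(\delta(a,z)+\delta(z,b)-\delta(a,b)\bigr)$ over distinct $a,b\ne z$, and let
$a,b$ attain it. Put $f(z)=g$ and $f(e)=\delta(e,z)-g$ for $e\ne z$. The triangle inequality
gives $f\ge0$, and the choice of $g$ gives the rest of \eqref{eq:span}. Equality holds on
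the edges of the graph that joins $z$ to every other point and $a$ to $b$, so these edges,
in both directions, form a mask. The graph is connected and properly contains both a
triangle and $K_{1,q-1}$. Its spectral radius therefore exceeds
$\max\{2,\sqrt{q-1}\}=1/u_\mu$, and $K_{u_\mu}$ is not feasible.
\end{proof}

\end{document}
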